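# The maximum sum of sizes of cross-intersecting families with arbitrary covering numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frankl determined the maximum of $|\mathcal F|+|\mathcal G|$ over cross-intersecting families $\mathcal F,\mathcal G\subset\binom{[n]}k$ that both have covering number at least $2$. We determine it when both have covering number at least $t$, for every $2\le t\le k$ and every $n\ge tk$. This follows from one linear inequality, valid for all uniformities $k,\ell\ge2$, all pairs of covering numbers and all $n\ge k+\ell$. The inequality also gives the maximum of every positively weighted sum, once the two natural constructions fit in the ground set. The proof uses Hilbert functions in place of shifting. It also extends Mörs's theorem to all covering numbers.

## 1. Introduction

Families $\mathcal F\subset\binom{[n]}k$ and $\mathcal G\subset\binom{[n]}\ell$ are *cross-intersecting* if every member of $\mathcal F$ meets every member of $\mathcal G$. The *covering number* $\tau(\mathcal F)$ is the least size of a set meeting all members of $\mathcal F$. Thus $\tau\ge1$ means non-empty, and $\tau\ge2$ means non-trivial. Put
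$$T(n,k,\ell,t)=\sum_{i=0}^t(-1)^i\binom ti\binom{n-i\ell}{k},$$
where $\binom ak=0$ for all integers $a<k$. For $n\ge t\ell$, this is the number of $k$-subsets of $[n]$ that meet each of $t$ given pairwise disjoint $\ell$-sets.

### Known results

Let $k\ge\ell$ and $n\ge k+\ell$, and let $\mathcal F,\mathcal G$ be cross-intersecting with $\tau(\mathcal F)\ge s$ and $\tau(\mathcal G)\ge t$. The bound
$$|\mathcal F|+|\mathcal G|\le T(n,k,\ell,t)+t \tag{1}$$
is known in the following cases.

- For $s=t=1$ it is due to Hilton and Milner [10] and Frankl and Tokushige [8].
- For $s=t=2$ it is the main theorem of Frankl [6].
- For $s=1$, $t=2$ and $k>\ell$ it is due to Frankl and Wang [9].
- A preprint of Bai and Gu [3] treats general $t$ when $k\ge\ell+t-1$ and $n\ge t\ell$. I quote this statement from memory and do not use it.

To my knowledge, the case $t\ge3$, $\ell\le k\le\ell+t-2$ was open. It includes $k=\ell$, the setting of Frankl's problem.

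Recent work goes in other directions. Zhang [14] solved the sum problem for three or more non-trivial families. Huang and Kupavskii [11] describe large cross-intersecting pairs in terms of diversity. Frankl, Lin and Wu [7, 12] study the product $|\mathcal F||\mathcal G|$ under covering number conditions.

### New results

Our standing hypothesis is the following.

**(H)** We have $k,\ell\ge2$, $1\le s\le\ell$, $1\le t\le k$ and $n\ge k+\ell$. The families $\mathcal F\subset\binom{[n]}k$ and $\mathcal G\subset\binom{[n]}\ell$ are cross-intersecting, with $\tau(\mathcal F)\ge s$ and $\tau(\mathcal G)\ge t$.

The conditions $s\le\ell$ and $t\le k$ are necessary for such families to exist. Write
$$f=T(n,k,\ell,t),\qquad g=T(n,\ell,k,s).$$
There are two natural constructions.

**(A)** $\mathcal G$ consists of $t$ pairwise disjoint sets, and $\mathcal F$ of all $k$-sets meeting each of them. This needs $n\ge t\ell$ and gives $(|\mathcal F|,|\mathcal G|)=(f,t)$.

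**(B)** $\mathcal F$ consists of $s$ pairwise disjoint sets, and $\mathcal G$ of all $\ell$-sets meeting each of them. This needs $n\ge sk$ and gives $(|\mathcal F|,|\mathcal G|)=(s,g)$.

Both satisfy (H). In (A), a set $X$ with $|X|<\ell$ misses a point of each member of $\mathcal G$, and these $t$ points extend to a $k$-set avoiding $X$. Hence $\tau(\mathcal F)\ge\ell\ge s$. The argument for (B) is symmetric.

**Theorem 1.** *Under* (H),
$$\frac{|\mathcal F|-s}{f-s}+\frac{|\mathcal G|-t}{g-t}\le1. \tag{2}$$
*If $k,\ell\ge3$ and $n>k+\ell$, equality holds exactly for* (A) *and* (B).

**Corollary 2.** *Under* (H), *for all $\alpha,\beta>0$,*
$$\alpha|\mathcal F|+\beta|\mathcal G|\le\max\{\alpha f+\beta t,\ \alpha s+\beta g\}.$$
*The bound is attained whenever $n\ge\max\{t\ell,sk\}$. If $\alpha f+\beta t>\alpha s+\beta g$, only* (A) *can attain it.*

**Corollary 3.** *Assume* (H) *with $k\ge\ell$ and $s=t$. Then* (1) *holds, and it is best possible whenever $n\ge t\ell$. If $k\ge3$ and $n>k+\ell$, equality holds only for* (A), *up to interchanging the families when $k=\ell$.*

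The case $t=2$ of Corollary 3 is Frankl's theorem, including its version for unequal uniformities and its uniqueness statement. For $k=\ell$, $t=3$ and $n\ge3k$, the maximum is
$$\binom nk-3\binom{n-k}k+3\binom{n-2k}k-\binom{n-3k}k+3.$$
For $k=\ell=t$ and $n\ge k^2$, it is $k^k+k$. When $k+\ell<n<t\ell$, the bound of Corollary 3 is valid but not attained, and we do not determine the exact maximum there.

The method also gives a threshold theorem. Its case $s=t=2$ is the theorem of Mörs [13], in the form stated in [14].

**Theorem 4.** *Assume* (H), *and put*
$$f^*=T(n-1,k-1,\ell,t-1)+s-1,\qquad g^*=T(n-1,\ell-1,k,s-1)+t-1.$$
*If $|\mathcal G|\ge g^*$, then $|\mathcal F|\le f^*$. The pair of sizes $(f^*,g^*)$ occurs whenever $n\ge1+(t-1)\ell+(s-1)k-(s-1)(t-1)$.*

### Outline of the proof

We represent each set by the monic polynomial having it as its set of roots. A family then becomes a finite set of points, and so has a Hilbert function. Cross-intersection gives
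$$H_{\mathcal F}(\ell)+H_{\mathcal G}(k)\le\binom{k+\ell}k.$$
The covering number of $\mathcal G$ limits the growth of $H_{\mathcal F}$ from degree $\ell$ to degree $n-k$, where it equals $|\mathcal F|$.

The displayed inequality is a resultant argument. Resultants were used for set-pair problems by Blokhuis [4]. The growth bound is Abedelfatah's case [1] of the Eisenbud–Green–Harris conjecture, and we include his argument in the form we need.

## 2. Boxes

Let $\mathbb N=\{0,1,2,\dots\}$. The *degree* $|a|$ of $a\in\mathbb N^r$ is its coordinate sum. For $A\subset\mathbb N^r$, let $A_j$ and $A_{\le j}$ be the sets of elements of $A$ of degree $j$ and of degree at most $j$. Put
$$\partial A=\{a-e_i: a\in A,\ a_i>0\},$$
where $e_i$ is the $i$th unit vector.

A *box* is a product of non-empty intervals of $\mathbb N$, finite or infinite. *Down-sets* refer to the coordinatewise order. *First elements* and *initial segments* refer to the lexicographic order, in which $a$ precedes $b$ if $a_i<b_i$ at the first coordinate where they differ.

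For $0\le t\le r$, define the box
$$Q(r,\ell,t)=\{a\in\mathbb N^r: a_1,\dots,a_t<\ell\}.$$
Inclusion–exclusion gives
$$|Q(k,\ell,t)_{\le n-k}|=T(n,k,\ell,t). \tag{3}$$
For $t\le r$, deleting the last coordinate is a bijection
$$Q(r+1,\ell,t)_j\longrightarrow Q(r,\ell,t)_{\le j} \tag{4}$$
that preserves the lexicographic order.

Throughout, $N=\binom{k+\ell}k$. We have $|Q(k,\ell,t)_{\le\ell}|=N-t$. Under (H) we have $N>k+\ell\ge s+t$, so $f\ge N-t>s$ and $g\ge N-s>t$. Thus the denominators in (2) are positive.

We use two classical theorems.

**(CL) The Clements–Lindström theorem [5].** Let $M=Q(r,\ell,t)$ with $\ell\ge 2$. For $A\subset M_j$, let $C(A)$ consist of the first $|A|$ elements of $M_j$. Then $\partial C(A)\subset C(\partial A)$.

**(NM) Normalized matching for products of chains** (see [2]). If $D$ is a down-set of a box $B$, then $|D_j|/|B_j|$ is non-increasing over those $j$ with $B_j\ne\emptyset$.

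Both are usually stated for finite boxes, and (CL) for non-decreasing side lengths. Each application involves finitely many degrees, so the unbounded coordinates may be given a large common bound.

## 3. Growth of Hilbert functions

Fix $\ell\ge2$, and let $S$ be a real polynomial ring in $r$ variables, graded by degree. Call a homogeneous ideal $I\subset S$ *$t$-split* if, for every subspace $W\subset S_1$ with $\dim W<t$, the ideal $I$ contains a product of $\ell$ linear forms, none of which lies in $W$. Every homogeneous ideal is $0$-split.

**Lemma 5** (after Abedelfatah [1]). *Let $0\le t<r$, let $I$ be $t$-split, and put $H(j)=\dim(S/I)_j$ and $M=Q(r,\ell,t)$. Then $H(j)\le|M_j|$ for all $j$. If $L_j$ consists of the first $H(j)$ elements of $M_j$, then $\partial L_{j+1}\subset L_j$.*

*Proof.* Fix $j\ge0$. By (CL), it suffices to find $A_j\subset M_j$ and $A_{j+1}\subset M_{j+1}$, of sizes $H(j)$ and $H(j+1)$, with $\partial A_{j+1}\subset A_j$.

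We use induction on $t$. For $t=0$, take the exponent vectors of the monomials of degrees $j$ and $j+1$ outside an initial ideal of $I$.

Let $t\ge1$. Then $I$ contains a product of $\ell$ non-zero linear forms. We order these factors as $q_0,\dots,q_{\ell-1}$ as follows. Put $J_0=I$. Given $J_i$, let $q_i$ be an unused factor $q$ that maximizes $\dim(S/(J_i+(q)))_{j-i}$. Then put
$$R_i=S/(J_i+(q_i)),\qquad J_{i+1}=\{P\in S: q_iP\in J_i\}.$$
We have $J_i\subset J_{i+1}$ and $J_\ell=S$. Multiplication by $q_i$ gives exact sequences
$$0\to(S/J_{i+1})_{d-1}\to(S/J_i)_d\to(R_i)_d\to0,$$
and therefore
$$H(d)=\sum_{i=0}^{\ell-1}\dim(R_i)_{d-i}\qquad\text{for all }d. \tag{5}$$
For $0\le i\le\ell-2$, the choice of $q_i$ gives
$$\dim(R_{i+1})_{j-i}\le\dim\big(S/(J_i+(q_{i+1}))\big)_{j-i}\le\dim(R_i)_{j-i}. \tag{6}$$

The ring $S/(q_i)$ is a polynomial ring in $r-1$ variables, and the image of $J_i$ in it is $(t-1)$-split. Indeed, a space of linear forms of dimension less than $t-1$ has a preimage in $S_1$ of dimension less than $t$, and $I\subset J_i$.

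By induction there are initial segments $L^i_d\subset Q(r-1,\ell,t-1)_d$ of size $\dim(R_i)_d$ with $\partial L^i_{d+1}\subset L^i_d$. They are empty for $d<0$. For $d\in\{j,j+1\}$ put
$$A_d=\bigcup_{i=0}^{\ell-1}\{i\}\times L^i_{d-i}\subset M_d.$$
By (5), $|A_d|=H(d)$. Lowering any coordinate other than the first takes an element of $A_{j+1}$ into $A_j$. The same holds for the first coordinate, because $L^{i+1}_{j-i}\subset L^i_{j-i}$ by (6). ∎

## 4. The Hilbert function of a family

Assume (H) in this section. Let $V_k$ be the space of real polynomials in $z$ of degree at most $k$. Let $S$ be the ring of polynomial functions on $V_k$. It is a polynomial ring in $k+1$ variables, so $\dim S_\ell=N$.

For $x\in\mathbb R$, define the linear form $\lambda_x\in S_1$ by $\lambda_x(p)=p(x)$. By interpolation, the forms belonging to any $k+1$ distinct points are a basis of $S_1$. For a $k$-set $F$ and any $X\subset[n]$, put
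$$p_F(z)=\prod_{y\in F}(z-y)\in V_k,\qquad \lambda_X=\prod_{x\in X}\lambda_x\in S_{|X|}.$$
Then
$$\lambda_X(p_F)=0\iff X\cap F\ne\emptyset. \tag{7}$$

For $\mathcal A\subset\binom{[n]}k$, let $H_{\mathcal A}(j)$ be the dimension of the *evaluation space*
$$\{(P(p_F))_{F\in\mathcal A}:P\in S_j\}\subset\mathbb R^{\mathcal A}.$$
Thus $H_{\mathcal A}(j)=\dim(S/I_{\mathcal A})_j\le|\mathcal A|$, where $I_{\mathcal A}$ is generated by the homogeneous polynomials vanishing at all $p_F$ with $F\in\mathcal A$. Define $H_{\mathcal G}$ in the same way using $V_\ell$, and put
$$u=H_{\mathcal F}(\ell),\qquad v=H_{\mathcal G}(k).$$

**Lemma 6.** $u+v\le N$.

*Proof.* By (7), the forms $\lambda_G$ with $G\in\mathcal G$ lie in $(I_{\mathcal F})_\ell$, which has dimension $N-u$. It suffices to show that their span has dimension at least $v$.

Suppose $\sum_Gc_G\lambda_G=0$. Evaluate at $\prod_{i=1}^k(z-x_i)$ and cancel the common sign $(-1)^{k\ell}$. This gives
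$$\sum_Gc_G\,p_G(x_1)\cdots p_G(x_k)=0\qquad\text{for all }x_1,\dots,x_k\in\mathbb R.$$
Products of $k$ point evaluations span the forms of degree $k$ on $V_\ell$. Hence $(c_G)$ is orthogonal to the degree $k$ evaluation space of $\mathcal G$, which has dimension $v$. So the space of linear relations among the $\lambda_G$ has dimension at most $|\mathcal G|-v$. ∎

The next lemma uses the covering number of $\mathcal G$.

**Lemma 7.** *Let $Q=Q(k,\ell,t)$. Then $|\mathcal F|\le f$ and $u\le N-t$. If $D$ consists of the first $|\mathcal F|$ elements of $Q_{\le n-k}$, then $|D_{\le\ell}|\le u$.*

*Proof.* A subspace $W\subset S_1$ of dimension less than $t\le k$ contains fewer than $t$ of the forms $\lambda_x$. Since $\tau(\mathcal G)\ge t$, some $G\in\mathcal G$ avoids the corresponding points. Then $\lambda_G\in I_{\mathcal F}$ has no factor in $W$. So $I_{\mathcal F}$ is $t$-split, and Lemma 5 applies with $r=k+1$.

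For $k$-sets $F$ and $F'$, the form $\lambda_{[n]\setminus F}$ is non-zero at $p_{F'}$ exactly when $F'=F$. Hence $H_{\mathcal F}(n-k)=|\mathcal F|$. The two upper bounds now follow from Lemma 5, (3) and (4).

Under (4), the segment $L_{n-k}$ corresponds to $D$. If $a\in D_{\le\ell}$, then $(a,n-k-|a|)\in L_{n-k}$. Lowering the last coordinate $n-k-\ell$ times gives $(a,\ell-|a|)\in L_\ell$. Thus $|D_{\le\ell}|\le|L_\ell|=u$. ∎

The next lemma uses the covering number of $\mathcal F$.

**Lemma 8.** *We have $u\ge s$. If $|\mathcal F|>u$, then $u\ge s+\ell$.*

*Proof.* We first note two facts about any $\mathcal A\subset\binom{[n]}k$.

(a) $H_{\mathcal A}(j)\ge\min\{|\mathcal A|,j+1\}$.

Take that many members, and let $F$ be one of them. For each other chosen member $F'$, pick $x\in F'\setminus F$. Multiply the corresponding forms $\lambda_x$, and raise the degree to $j$ with a power of $\lambda_0$. Since $0\notin[n]$, the product is non-zero at $p_F$, and it vanishes at the other chosen members. This proves (a).

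(b) If $j\ge1$ and $\mathcal A'$ consists of the members of $\mathcal A$ containing $x$, then
$$H_{\mathcal A}(j)\ge H_{\mathcal A'}(j)+H_{\mathcal A\setminus\mathcal A'}(j-1).$$

Restrict the evaluation space of $\mathcal A$ to the coordinates in $\mathcal A'$. The image has dimension $H_{\mathcal A'}(j)$. The kernel contains the evaluations of $\lambda_xS_{j-1}$, which form a space of dimension $H_{\mathcal A\setminus\mathcal A'}(j-1)$. This proves (b).

Now fix $G\in\mathcal G$ and order its points $x_1,\dots,x_\ell$ greedily. At step $i$, consider the members of $\mathcal F$ that avoid $x_1,\dots,x_{i-1}$. Let $x_i$ be an unused point of $G$ lying in the most of them, and let $\mathcal F_i$ consist of those that contain $x_i$.

The families $\mathcal F_i$ partition $\mathcal F$, and $|\mathcal F_1|\ge\dots\ge|\mathcal F_\ell|$. Also $\mathcal F_s\ne\emptyset$, since otherwise $\{x_1,\dots,x_{s-1}\}$ would meet every member of $\mathcal F$. By (b) and (a),
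$$u\ge\sum_{i=1}^\ell\min\{|\mathcal F_i|,\ \ell+2-i\}\ge s.$$
If $|\mathcal F|>u$, then $|\mathcal F_i|>\ell+2-i$ for some $i$. Each of the first $i$ terms of the sum is then at least $\ell+2-i$. Hence
$$u\ge i(\ell+2-i)+(s-i)=s+i(\ell+1-i)\ge s+\ell.\qquad∎$$

## 5. An inequality for initial segments

**Lemma 9.** *Let $k,\ell\ge2$, $1\le s\le\ell$ and $1\le t\le k$. Put $Q=Q(k,\ell,t)$, $U=|Q_{\le\ell}|=N-t$ and $m=|Q_{\ell+1}|$, and suppose $m>0$. Let $D$ be an initial segment of $Q_{\le\ell+1}$, and write $u=|D_{\le\ell}|$ and $h=|D_{\ell+1}|$. If $u\ge s+\ell$, then*
$$\frac hm\le\frac{u-s}{U-s}.$$
*The inequality is strict if $k,\ell\ge3$ and $u<U$.*

*Proof.* For $2\le i\le k$, let $P^i$ consist of the vectors of $Q$ whose first $k-i$ coordinates vanish. It is an initial segment of $Q$, and it is a copy of $Q(i,\ell,t_i)$ with $t_i=\max\{0,t-k+i\}$. With $N_i=\binom{\ell+i}i$, we have
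$$|P^i_{\le\ell}|=N_i-t_i,\qquad |P^i_{\ell+1}|=\frac{iN_i}{\ell+1}-it_i.$$
For the second formula, note that $\mathbb N^i$ has $iN_i/(\ell+1)$ vectors of degree $\ell+1$. Exactly $i$ of them have a prescribed coordinate at least $\ell$, and none has two such coordinates.

Put
$$w_i=N_i-t_i-\ell>0,\qquad c_i=\frac{|P^i_{\ell+1}|}{w_i},\qquad b_i=\frac{i\ell}{w_i}.$$
Then
$$(\ell+1)c_i=i-(t_i-1)b_i. \tag{8}$$

**Step 1: $c_2\le c_3\le\dots\le c_k$, with strict inequalities if $\ell\ge3$.**

Let $y_i=N_i-(i+1)\ell$, so that $w_i-i\ell=y_i-t_i$. We have
$$y_2=\frac{(\ell-1)(\ell-2)}2,\qquad y_{i+1}-y_i=\binom{\ell+i}{\ell-1}-\ell\ge i.$$
Hence $y_i\ge\binom i2-1>i\ge t_i$ for $i\ge4$. Also $y_3=\binom{\ell+3}3-4\ell$ equals $2$ for $\ell=2$ and is at least $8$ for $\ell\ge3$. Consequently,
$$b_i\le1\quad\text{whenever }t_i=0\text{ or }i\ge3, \tag{9}$$
with the single exception $\ell=2$, $i=t_i=3$. Moreover, (9) is strict for $\ell\ge3$.

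Let $2\le i<k$. If $t_i=0$, then $t_{i+1}\le1$, and (8) and (9) give
$$(\ell+1)c_{i+1}\ge i+1\ge i+b_i=(\ell+1)c_i.$$

If $t_i\ge1$, then $t_{i+1}=t_i+1$. Using $\ell\ge2$ and $N_i\ge i+1$, we get
$$iw_{i+1}-(i+1)w_i=N_i\Big(\frac{i\ell}{i+1}-1\Big)+t_i+\ell-i\ge t_i+\ell-1>0.$$
Thus $b_{i+1}<b_i$. Unless the exception to (9) occurs at the index $i+1$, it follows that
$$(\ell+1)(c_{i+1}-c_i)=(1-b_{i+1})+(t_i-1)(b_i-b_{i+1})\ge0.$$
In the exceptional case we have $\ell=i=t_i=2$, so $c_2=0\le c_3$.

For $\ell\ge3$, all these comparisons are strict because (9) is strict. This completes Step 1.

Put $c=c_k=m/(U-\ell)$. If $t<k$, then $t_2\le1$, so Step 1 and (8) give
$$c\ge c_2\ge\frac2{\ell+1}\qquad(t<k). \tag{10}$$

**Step 2: the case $t<k$ and $h\le1$.**

The vectors $(0,\dots,0,j,\ell+1-j)$ with $0\le j<\ell$ show that $m\ge\ell\ge2$. By (10),
$$U-s\le U-1\le\ell-1+\frac{m(\ell+1)}2\le m\ell.$$
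The last inequality is strict if $\ell\ge3$, since then $m\ge3$. Therefore
$$\frac hm\le\frac1m\le\frac{\ell}{U-s}\le\frac{u-s}{U-s},$$
and the middle inequality is strict if $\ell\ge3$.

**Step 3: the case $t=k$ or $h\ge2$.**

Define one more initial segment of $Q$:
$$P^1=\begin{cases}\{a\in P^2:a_{k-1}=0\}&\text{if }t=k,\\ \{a\in P^2:a_{k-1}\le1\}&\text{if }t<k.\end{cases}$$
For $A\subset Q$, put
$$\Phi(A)=c\,(|A_{\le\ell}|-\ell)-|A_{\ell+1}|.$$
Then $\Phi(P^i)\ge0$ for every $1\le i\le k$:

- For $i\ge2$, we have $\Phi(P^i)=(c-c_i)w_i\ge0$ by Step 1.
- If $t=k$, then $P^1$ has $\ell$ elements, all of degree less than $\ell$. So $\Phi(P^1)=0$.
- If $t<k$, then $|P^1_{\le\ell}|=2\ell+1$ and $|P^1_{\ell+1}|=2$. So $\Phi(P^1)=c(\ell+1)-2\ge0$ by (10).

Next, $P^1_{\le\ell+1}\subset D$. For $t=k$ this follows from $u\ge\ell$. For $t<k$ it follows from $h\ge2$, because the last element $(0,\dots,0,1,\ell)$ of $P^1_{\le\ell+1}$ is the second element of $Q_{\ell+1}$. Hence, for some $2\le i\le k$,
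$$P^{i-1}_{\le\ell+1}\subset D\subset P^i_{\le\ell+1}.$$

Let $B=P^i\setminus P^{i-1}$. If $B$ is empty, put $\theta=0$. Otherwise $B$ is a box whose least element has degree at most $2\le\ell$, and we put $\theta=|D\cap B_{\le\ell}|/|B_{\le\ell}|$.

The set $D$ is a down-set of $Q$, so $D\cap B$ is a down-set of $B$. By (NM), $|D\cap B_{\ell+1}|\le\theta|B_{\ell+1}|$. Therefore
$$\Phi(D)\ge(1-\theta)\Phi(P^{i-1})+\theta\,\Phi(P^i)\ge0. \tag{11}$$
Since $s\le\ell$ and $u\le U$, this gives
$$\frac hm\le\frac{u-\ell}{U-\ell}\le\frac{u-s}{U-s}.$$

Finally, let $k,\ell\ge3$. By Step 1 and (10), $\Phi(P^j)>0$ except when $j=k$, or when $j=1$ and $t=k$. So the middle expression in (11) can vanish in only two cases. In the first, $i=k$ and $\theta=1$, which means $u=U$. In the second, $i=2$, $t=k$ and $\theta=0$, which means $u=\ell$ and contradicts $u\ge s+\ell$. This proves the assertion on strictness. ∎

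## 6. Proofs of Theorem 1 and its corollaries

**Proof of Theorem 1.** Let $u,v$ be as in Section 4. Put $Q=Q(k,\ell,t)$ and $U=N-t$. By Lemmas 7 and 8, $s\le u\le U$. We claim that
$$\frac{|\mathcal F|-s}{f-s}\le\frac{u-s}{N-s-t}, \tag{12}$$
with strict inequality if $k,\ell\ge3$, $n>k+\ell$ and $s<u<U$.

Put
$$\rho=\frac{u-s}{U-s},\qquad E=f-U=\sum_{j=\ell+1}^{n-k}|Q_j|.$$
Since $\rho(f-s)=u-s+\rho E$, inequality (12) is equivalent to
$$|\mathcal F|-u\le\rho E. \tag{13}$$

Suppose first that $|\mathcal F|=u$. Then (13) is clear. Under the conditions for strictness we have $\rho>0$, and $E>0$ because $(\ell-1,1,1,0,\dots,0)\in Q_{\ell+1}$. So (13) is then strict.

Suppose now that $|\mathcal F|>u$. Then $u\ge s+\ell$ by Lemma 8. Extend the segment in Lemma 7 to an initial segment $D$ of $Q_{\le n-k}$ with $|D_{\le\ell}|=u$. This is a down-set of $Q$ with $|D|\ge|\mathcal F|>u$. In particular, $n-k>\ell$ and $Q_{\ell+1}\ne\emptyset$. By (NM), and by Lemma 9 applied to $D_{\le\ell+1}$,
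$$|\mathcal F|-u\le\sum_{j=\ell+1}^{n-k}|D_j|\le\frac{|D_{\ell+1}|}{|Q_{\ell+1}|}\,E\le\rho E.$$
The last inequality is strict if $k,\ell\ge3$ and $u<U$. This proves the claim.

By symmetry, $v\ge t$ and
$$\frac{|\mathcal G|-t}{g-t}\le\frac{v-t}{N-s-t}.$$
Adding this to (12) and using $u+v\le N$ (Lemma 6) proves (2).

Constructions (A) and (B) clearly give equality. Conversely, suppose that equality holds, with $k,\ell\ge3$ and $n>k+\ell$. Then (12) is an equality, so $u=s$ or $u=N-t$.

If $u=s$, Lemma 8 gives $|\mathcal F|=s$. A family of $s$ sets with covering number $s$ consists of pairwise disjoint sets. Equality in (2) gives $|\mathcal G|=g$, so we have (B).

If $u=N-t$, then $v=t$ by Lemma 6, and the symmetric argument gives (A). ∎

**Proof of Corollary 2.** Let $x,y\ge0$ be the two fractions in (2), so that $x+y\le1$. Then
$$\alpha|\mathcal F|+\beta|\mathcal G|=\alpha s+\beta t+x\,\alpha(f-s)+y\,\beta(g-t).$$
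The bound follows, and (A) and (B) attain its two terms. If $\alpha(f-s)>\beta(g-t)$, equality forces $x=1$ and $y=0$. Then $|\mathcal G|=t$ and $|\mathcal F|=f$, which is (A). ∎

For Corollary 3 we need to compare the two constructions.

**Lemma 10.** *If $k>\ell\ge t$, $\ell\ge2$ and $n>k+\ell$, then $T(n,k,\ell,t)>T(n,\ell,k,t)$.*

*Proof.* Let $M=Q(\ell+1,k,t)$ and $d=n-\ell$. For $a\in M$, let $\nu(a)$ be the number of indices $i\le t$ with $a_i=k-1$. Give weight $a_i+1$ to each pair $(a,a+e_i)\in M_{d-1}\times M_d$. Counting the total weight in two ways gives
$$d\,|M_d|=\sum_{a\in M_{d-1}}\big(d+\ell-k\nu(a)\big).$$
Since $k>\ell$, it follows that
$$d\,(|M_d|-|M_{d-1}|)\le\ell\,\big|\{a\in M_{d-1}:\nu(a)=0\}\big|=\ell\,|Q(\ell+1,k-1,t)_{d-1}|.$$
The right side is positive and $d>\ell$. So (3) and (4) give
$$T(n,\ell,k,t)-T(n-1,\ell,k,t)<T(n-1,\ell,k-1,t).$$

We now use induction on $k$. We have
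$$T(n-1,\ell,k-1,t)\le T(n-1,k-1,\ell,t)=T(n,k,\ell,t)-T(n-1,k,\ell,t).$$
The inequality is an identity if $k-1=\ell$, and is the induction hypothesis otherwise. The equality follows from (3) and (4), since $t\le k-1$.

Hence $T(n,k,\ell,t)-T(n,\ell,k,t)$ is strictly increasing for $n\ge k+\ell$. It vanishes at $n=k+\ell$, where both terms equal $N-t$. ∎

**Proof of Corollary 3.** If $k=\ell$ or $n=k+\ell$, then $f=g$ and (2) is equivalent to (1). So Theorem 1 applies, including its equality statement. Otherwise $f>g$ by Lemma 10, and we apply Corollary 2 with $\alpha=\beta=1$. In all cases, (A) attains the bound when $n\ge t\ell$. ∎

## 7. Proof of Theorem 4

The first elements of $Q(k,\ell,t)_{\le n-k}$ are the vectors with $a_1=0$. There are $T(n-1,k-1,\ell,t-1)$ of them, and $\binom{k+\ell-1}{k-1}-(t-1)$ of these have degree at most $\ell$. They are followed by the $\ell$ vectors $(1,0,\dots,0,j)$ with $0\le j<\ell$, all of degree at most $\ell$.

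Suppose that $|\mathcal F|\ge f^*+1$. Since $s\le\ell$, Lemma 7 gives
$$u\ge\binom{k+\ell-1}{k-1}-(t-1)+s.$$
In the same way, $|\mathcal G|\ge g^*$ gives
$$v\ge\binom{k+\ell-1}{\ell-1}-(s-1)+(t-1).$$
Adding these gives $u+v\ge N+1$, contrary to Lemma 6.

For sharpness we adapt the construction given in [12] for $s=\ell$, $t=k$. Take a grid with $t-1$ rows and $s-1$ columns. Using distinct new points, extend the rows to $\ell$-sets $A_1,\dots,A_{t-1}$ and the columns to $k$-sets $B_1,\dots,B_{s-1}$. Take one further point $y$. This uses $1+(t-1)\ell+(s-1)k-(s-1)(t-1)$ points. Put
$$\mathcal F=\{B_1,\dots,B_{s-1}\}\cup\Big\{F\in\tbinom{[n]}k:y\in F,\ F\cap A_i\ne\emptyset\text{ for all }i\Big\},$$
$$\mathcal G=\{A_1,\dots,A_{t-1}\}\cup\Big\{G\in\tbinom{[n]}\ell:y\in G,\ G\cap B_j\ne\emptyset\text{ for all }j\Big\}.$$
These families are cross-intersecting and have sizes $f^*$ and $g^*$.

Suppose that a set $X$ with $|X|\le t-1$ meets every member of $\mathcal G$. It meets the $t-1$ disjoint sets $A_i$, so $y\notin X$. Since $|X|<k$, it also misses a point of each $B_j$. These points together with $y$ extend to a member of $\mathcal G$ that avoids $X$, a contradiction. Thus $\tau(\mathcal G)\ge t$, and symmetrically $\tau(\mathcal F)\ge s$. ∎

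## References

1. A. Abedelfatah, Hilbert functions of monomial ideals containing a regular sequence, *Israel J. Math.* 214 (2016), 857–865; arXiv:1309.2776.
2. I. Anderson, *Combinatorics of Finite Sets*, Oxford University Press, 1987.
3. Y. Bai and H. Gu, Cross-intersecting families with covering number constraints, preprint (cited from memory).
4. A. Blokhuis, Solution of an extremal problem for sets using resultants of polynomials, *Combinatorica* 10 (1990), 393–396.
5. G. F. Clements and B. Lindström, A generalization of a combinatorial theorem of Macaulay, *J. Combin. Theory* 7 (1969), 230–238.
6. P. Frankl, On the maximum of the sum of the sizes of non-trivial cross-intersecting families, *Combinatorica* 44 (2024); arXiv:2209.01826.
7. P. Frankl, L. Lin and H. Wu, On the product of cross-intersecting families with small covering number, arXiv:2606.01798.
8. P. Frankl and N. Tokushige, Some best possible inequalities concerning cross-intersecting families, *J. Combin. Theory Ser. A* 61 (1992), 87–97.
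9. P. Frankl and J. Wang, Intersecting families with covering number three, arXiv:2207.05487.
10. A. J. W. Hilton and E. C. Milner, Some intersection theorems for systems of finite sets, *Quart. J. Math. Oxford* 18 (1967), 369–384.
11. Y. Huang and A. Kupavskii, Structure and properties of large cross-intersecting families, arXiv:2606.20085.
12. L. Lin, P. Frankl and H. Wu, On the product of cross-intersecting families with maximal covering number, arXiv:2606.01817.
13. M. Mörs, A generalization of a theorem of Kruskal, *Graphs Combin.* 1 (1985), 167–183.
14. H. Zhang, The sum of sizes of nontrivial cross-intersecting families, arXiv:2611.00148.
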